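\documentclass[a4paper,12pt]{article}
\usepackage{amsmath, amsthm, amssymb}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{\bf Remark}

\title{On the least ratio of two Neumann eigenvalues in convex domains of large dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu_k$ be the Neumann eigenvalues of a convex domain in $\R^n$.
K.~Funano showed that $\mu_k \ge c\,n^{-10} (k/l)^{2/n} \mu_l$ for $k \ge l$.
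We remove the factor $n^{-10}$ and extend the inequality to closed manifolds
of non-negative Ricci curvature, where it is sharp.
For convex domains more is true: we find the infimum of $\mu_k/\mu_l$,
up to an absolute factor, for all $k$, $l$ and $n$.
\footnote{Keywords: Neumann problem, universal inequalities, convex domains, Ricci curvature, entropy.}
\end{abstract}

\section{Formulation of the results}

Let $n \ge 2$. Let $M$ be either a bounded convex domain in $\R^n$,
or a closed connected $n$-dimensional Riemannian manifold of non-negative Ricci curvature.
We write
$$
0 = \mu_0 < \mu_1 \le \mu_2 \le \dots, \qquad N(\la) = \#\{k \ge 0 : \mu_k \le \la\}
$$
for the eigenvalues of $-\Delta$ on $M$, repeated according to multiplicity,
and for their counting function. In a domain the Neumann condition is imposed.
The letters $c$, $C$, with or without indices, stand for positive absolute constants,
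and $A \asymp B$ means that $cB \le A \le CB$.

We study the following question. How small can the ratio $\mu_k/\mu_l$ be,
given $k \ge l \ge 1$ and $n$?
Here is what is known about such ratios:
\begin{itemize}
\item in 2014, Liu \cite{Liu} obtained the upper bound $\mu_k \le C k^2 \mu_1$;
\item in 2023, Funano \cite{F1} obtained the lower bound $\mu_k \ge c\, k^{2/n} \mu_1$,
combining theorems of E.~Milman and of Cheng and Li;
\item in 2026, Funano \cite{F2} treated all pairs $k \ge l$ for convex domains:
\begin{equation}
\label{11}
c\,n^{-10} \left(\frac kl\right)^{2/n} \le \frac{\mu_k}{\mu_l} \le C n^{10} \left(\frac kl\right)^{2}.
\end{equation}
\end{itemize}
As is pointed out in \cite{F2}, the passage from $l=1$ to general $l$ costs a power of the dimension.
The proof of \eqref{11} compares the domain with a box, so it does not apply to manifolds.

We find the correct form of the lower bound in both classes.

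\begin{theorem}
\label{t1}
For every $M$ as above and all $k \ge l \ge 1$,
\begin{equation}
\label{12}
\frac{\mu_k}{\mu_l} \ge \frac1{64 e^4} \left(\frac kl\right)^{2/n}.
\end{equation}
In every dimension there is a flat torus for which $\mu_k/\mu_l \le 36\, (k/l)^{2/n}$ for all $k \ge l \ge 1$.
\end{theorem}

For convex domains \eqref{12} is in general not of the right order.
Throughout the paper we put
$$
m = \log (l+1), \qquad q = \log (k+1), \qquad
b(x) = 1 + \frac{m}{\log (ex/m)} \quad \text{for} \ \ x \ge m .
$$
Our main result is the following.

\begin{theorem}
\label{t2}
Let $k \ge l \ge 1$. Then
\begin{equation}
\label{13}
\inf_{\Om} \frac{\mu_k(\Om)}{\mu_l(\Om)} \asymp
\begin{cases}
1 + \dfrac{q^3}{n^2\, b(q)}, & \text{if} \ \ m \le q \le n, \\[3mm]
\dfrac{n\, k^{2/n}}{b(n)}, & \text{if} \ \ m \le n \le q, \\[3mm]
(k/l)^{2/n}, & \text{if} \ \ n \le m \le q,
\end{cases}
\end{equation}
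where $\Om$ runs over all bounded convex domains in $\R^n$.
\end{theorem}

In the last two cases the infimum is attained, up to a constant, by the cube.
In the first case we use a polytope with a long thin end,
whose cross-section widens in about $q$ directions and shrinks in the others.

\begin{rem}
For $l = 1$ we have $1 \le b \le 2$, and \eqref{13} becomes
$$
\inf_\Om \frac{\mu_k}{\mu_1} \asymp 1 + \frac{\log^3 (k+1)}{n^2} \quad \text{if} \ \ k < e^n,
\qquad
\inf_\Om \frac{\mu_k}{\mu_1} \asymp n\, k^{2/n} \quad \text{if} \ \ k > e^n .
$$
So the estimate of \cite{F1} is improved for $\log k \gg n^{2/3}$, by a factor which reaches $n$.
A convex domain can have $\exp(c n^{2/3})$ eigenvalues comparable with $\mu_1$,
and it cannot have more than $\exp (C n^{2/3})$. A torus can have $e^{cn}$.
\end{rem}

\section{Lemmas}

The Neumann eigenvalues are continuous under Hausdorff convergence of convex domains \cite{Ross}.
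So, when proving lower bounds, we assume that the boundary is smooth.
We denote by $u_0, u_1, \dots$ a real orthonormal basis of eigenfunctions in $L_2(M)$,
and by $B(x,r)$ the open ball in $M$.

\begin{lemma}
\label{l21}
$M$ can be covered by at most $l$ balls of radius $4n\mu_l^{-1/2}$.
\end{lemma}

\begin{proof}
If $M$ contains $l+1$ points at mutual distances at least $2r$, then
$\mu_l \le j^2 r^{-2}$, where $j = j_{n/2-1}$ is the first positive zero of the Bessel function $J_{n/2-1}$.
For manifolds this follows from Cheng's comparison theorem \cite{Cheng}.
For convex domains it is Theorem 3.2 of Filonov \cite{Fil}, which sharpens a lemma of Funano.
The trial function $1-|x|^2$ in the unit ball gives $j^2 \le n(n+4)/2 < 4n^2$.
Hence for $r = 2n\mu_l^{-1/2}$ a maximal $2r$-separated set has at most $l$ points.
The balls of radius $2r$ centred at these points cover $M$.
\end{proof}

The next lemma is the usual way of extracting spectral information from Wang's Harnack inequality;
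the method is due to Wang, see the account in \cite{Mil}.

\begin{lemma}
\label{l22}
Put $K_\la(x) = \sum_{\mu_i \le \la} u_i(x)^2$. Then for all $x \in M$ and $t > 0$
$$
K_\la(x) \int_M e^{-\dist(x,y)^2/2t}\, dy \le e^{2t\la}.
$$
\end{lemma}

\begin{proof}
Let $P_t = e^{t\Delta}$. On a manifold of non-negative Ricci curvature
with empty or convex boundary one has \cite{W1, W2}
$$
\left(P_t f(x)\right)^2 e^{-\dist(x,y)^2/2t} \le P_t (f^2) (y).
$$
Take $f = \sum_{\mu_i \le \la} u_i(x) u_i$ and integrate in $y$.
It remains to note that $P_t f(x) \ge e^{-t\la} K_\la(x)$ and $\int_M P_t(f^2) = \int_M f^2 = K_\la(x)$.
\end{proof}

In the rest of this section $M = \Om$ is a convex domain.
We shall often use that on $[m, \infty)$
\begin{equation}
\label{21}
b(x) \ \text{decreases}, \qquad x\,b(x) \ \text{increases}, \qquad b(m) = 1+m .
\end{equation}
We write $h(Z) = -\int g \log g$ for the entropy of a random vector $Z \in \R^j$ with density $g$,
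and $h(Z | Z')$ for the conditional entropy. Recall that
\begin{equation}
\label{22}
- \log \sup g \le h(Z) \le \frac12 \log \left((2\pi e)^j \det \Cov Z\right).
\end{equation}
Marginals of log-concave densities are log-concave.
The slicing theorem of Klartag and Lehec \cite{KL} says that for every log-concave probability density $g$ on $\R^j$
\begin{equation}
\label{23}
\sup g \le L^j \left(\det \Cov g\right)^{-1/2},
\end{equation}
where $L$ is an absolute constant; see \cite{BGVV} for the equivalence of the various forms of this statement.

Let $\sigma_1^2 \ge \dots \ge \sigma_n^2$ be the eigenvalues of the covariance matrix
of the uniform probability measure on $\Om$.

\begin{lemma}
\label{l23}
If $m \le j \le n$, then $\mu_l\, (\sigma_1 \cdots \sigma_j)^{2/j} \le C\, b(j)$.
\end{lemma}

\begin{proof}
Choose coordinates in which the barycentre of $\Om$ is the origin and the covariance matrix is
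$\operatorname{diag} (\sigma_1^2, \dots, \sigma_n^2)$.
In this proof norms and expectations refer to the uniform probability measure on $\Om$.
Let $V$ be the span of $u_0, \dots, u_{l-1}$. Then
\begin{equation}
\label{24}
\mu_l\, \dist (v, V)^2 \le \|\nabla v\|^2 \qquad \text{for all} \ \ v \in W_2^1(\Om).
\end{equation}

{\it Step 1.} We show, following Kr\"oger \cite{Kr}, that
\begin{equation}
\label{25}
\mu_l\, (\sigma_1 \cdots \sigma_j)^{2/j} \le C j \qquad \text{for} \ \ m \le j \le n.
\end{equation}
Let $f$ be the density of $x' = (x_1, \dots, x_j)$, and let $v_\xi = e^{i \xi \cdot x'}$, $\xi \in \R^j$.
If $\|u\| = 1$ and $\bar u = \E (u \,|\, x')$, then by the Plancherel theorem
$$
\int_{\R^j} |(u, v_\xi)|^2 d\xi = (2\pi)^j \int_{\R^j} |\bar u f|^2 dx' \le (2\pi)^j \sup f .
$$
Let $B_R \subset \R^j$ be the ball of volume $2 l (2\pi)^j \sup f$ centred at the origin.
The mean value of $\dist(v_\xi, V)^2$ over $B_R$ is then at least $1/2$.
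By \eqref{24} we get $\mu_l \le 2R^2 \le C j\, (2 l \sup f)^{2/j}$.
Since $l \le e^j$, the bound \eqref{25} follows from \eqref{23}.

{\it Step 2.} We show that
\begin{equation}
\label{26}
\mu_l\, \sigma_j^2 \le C\, b(j) \qquad \text{for} \ \ m \le j \le n.
\end{equation}
Let $C_0$ be a large constant, to be fixed below.
For $j \le C_0 m$ the claim is contained in \eqref{25}. So we assume that $j > C_0 m$.

Take integers $d \ge 1$ and $r \ge 16$ such that $r$ is divisible by $4$ and $dr \le j$.
For $i \le dr$ put
$$
Z_i = x_i/\sigma_i, \qquad \theta_i = \arctan Z_i, \qquad W_i = \sin \theta_i = Z_i (1+Z_i^2)^{-1/2}.
$$
By \eqref{22} and \eqref{23}, $h(Z) \ge - dr \log L$. Since $\E \log (1+Z_i^2) \le \log 2$, we have
\begin{equation}
\label{27}
h(W) = h(Z) - \frac32 \sum_i \E \log (1+Z_i^2) \ge - C dr .
\end{equation}
Split the indices into $d$ blocks $J_1, \dots, J_d$ of size $r$, and introduce the unit vectors
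$$
\psi_\beta = r^{-1/2} \left(\cos \theta_i, \sin \theta_i\right)_{i \in J_\beta} \in \R^{2r},
\qquad \Psi_\beta = \psi_1 \otimes \dots \otimes \psi_\beta .
$$
The components of $\Psi_d$ will be our trial functions. As $|\psi_\beta| = 1$,
\begin{equation}
\label{28}
|\nabla \Psi_d|^2 = \sum_{\beta=1}^d |\nabla \psi_\beta|^2 \le d\, \sigma_j^{-2}.
\end{equation}
We need to know that their Gram matrix is far from having rank $l$.

Let $\mathcal F_\beta$ be the $\sigma$-algebra generated by the variables of the first $\beta$ blocks. Put
$$
\rho_\beta = \E\, \Psi_\beta \Psi_\beta^T, \qquad
\pi_\beta = \E \left(\psi_\beta \psi_\beta^T \,|\, \mathcal F_{\beta-1}\right), \qquad
G_\beta = \left(\E (W_i W_{i'} \,|\, \mathcal F_{\beta-1})\right)_{i, i' \in J_\beta}.
$$
For a non-negative matrix $\rho$ of unit trace let $S(\rho) = - \tr \rho \log \rho$.
By the theorem of Lieb and Ruskai \cite{LR}, the function
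$\rho \mapsto S(\rho) - S(\tr_2 \rho)$ is concave;
here $\rho$ acts in a tensor product of two spaces, and $\tr_2$ is the partial trace over the second one.
We have $\rho_\beta = \E (\Psi_{\beta-1} \Psi_{\beta-1}^T \otimes \pi_\beta)$,
and the first factor under the expectation is a projection of rank one.
Hence $S(\rho_\beta) - S(\rho_{\beta-1}) \ge \E S(\pi_\beta)$, where $\Psi_0 = \rho_0 = 1$. So
\begin{equation}
\label{29}
S(\rho_d) \ge \sum_{\beta=1}^d \E S(\pi_\beta).
\end{equation}
Let $a_1 \ge a_2 \ge \dots$ be the eigenvalues of $\pi_\beta$. Their sum is $1$.
The matrix $G_\beta$ is a principal submatrix of $r \pi_\beta$.
By interlacing, and by the inequality of arithmetic and geometric means applied to $a_1, \dots, a_{r/2}$,
$$
\det G_\beta \le \prod_{i=1}^r (r a_i) \le 2^{r/2} (r a_{r/2})^{r/2}.
$$
For $r/4 < i \le r/2$ we have $a_{r/2} \le a_i \le 4/r$. These terms alone give
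\begin{equation}
\label{210}
S(\pi_\beta) \ge \frac r4\, a_{r/2} \log \frac r4 \ge \frac1{16} \left(\det G_\beta\right)^{2/r} \log r .
\end{equation}
The chain rule for entropy, the upper bound in \eqref{22} and the estimate \eqref{27} yield
$$
\sum_{\beta=1}^d \E \log \det G_\beta \ge 2 h(W) - dr \log (2\pi e) \ge - C dr .
$$
Together with \eqref{29}, \eqref{210} and Jensen's inequality this gives
$S(\rho_d) \ge c_1 d \log r$.

Let $\delta$ be the sum of all eigenvalues of $\rho_d$ except the $l$ largest ones.
The order of $\rho_d$ is $(2r)^d$, therefore
$$
c_1 d \log r \le S(\rho_d) \le \log 2 + \log l + \delta\, d \log (2r) \le 2m + 2 \delta\, d \log r .
$$
Thus $\delta \ge c_1/4$ provided that $d \log r \ge 4m/c_1$.
On the other hand, $\rho_d$ is the Gram matrix of the components of $\Psi_d$, and $\dim V = l$.
So the sum of the squared distances from these components to $V$ is at least $\delta$.
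By \eqref{24} and \eqref{28},
$$
\mu_l\, \sigma_j^2 \le 4d/c_1 \qquad \text{if} \quad d \log r \ge 4m/c_1 .
$$
It remains to choose $d$ and $r$. Put
$$
u = \frac jm > C_0, \qquad d = \left\lceil \frac{8m}{c_1 \log u} \right\rceil, \qquad
r = 4 \left\lfloor \frac j{4d} \right\rfloor .
$$
Since $m \ge \log 2$, for large $C_0$ we have $j/d \ge u/2$ and $r \ge \sqrt u \ge 16$.
Then $d \log r \ge 4m/c_1$ and $d \le C\, b(j)$. This proves \eqref{26}.

{\it Step 3.} Let $j_0 = \lceil m \rceil \le j$.
By \eqref{21}, $j_0 \le b(m) \le C b(j)\, j/i$ for $i \le j_0$,
and $b(i) \le b(j)\, j/i$ for $j_0 < i \le j$.
We apply \eqref{25} to $\sigma_1 \cdots \sigma_{j_0}$, and \eqref{26} to each of the other factors:
$$
\prod_{i=1}^j \mu_l \sigma_i^2 \le \left(C b(j)\right)^j \frac{j^j}{j!} \le \left(C e\, b(j)\right)^j. \qedhere
$$
\end{proof}

\begin{lemma}
\label{l24}
Let $p$ be a real number, $m \le p \le n$, and let $\Om$ be scaled so that
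\begin{equation}
\label{211}
\mu_l = \frac{n^2\, b(p)}{p^2}. \qquad \text{Put} \quad s_* = \frac{p^2}{m\, b(p)} .
\end{equation}
Let $A$ be the covariance matrix of a log-concave probability density vanishing outside $\Om$.
If $A \le s \operatorname{Id}$ and $s \le s_*$, then
$$
\tr A \le C p \left(s^{1/2} + s^{2/3}\right).
$$
\end{lemma}

\begin{proof}
Let $\alpha_1 \ge \dots \ge \alpha_n$ be the eigenvalues of $A$, and let $m \le j \le n$.
Denote by $H$ the span of the first $j$ eigenvectors of $A$, and by $P$ the orthogonal projection onto $H$.
The marginal of our density on $H$ vanishes outside $P\Om$,
so \eqref{23} gives $\alpha_j^{j/2} \le L^j |P\Om|$.

Let $f$ be the marginal on $H$ of the uniform probability measure on $\Om$.
The Rogers--Shephard inequality \cite{RS} states that
$$
|P\Om| \cdot |\Om \cap (x + H^\perp)| \le \binom nj |\Om| \qquad \text{for all} \ \ x,
$$
that is, $|P\Om| \le \binom nj / \sup f$.
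Next, $\det \Cov f \le (\sigma_1 \cdots \sigma_j)^2$,
so $1/\sup f \le (2\pi e)^{j/2} \sigma_1 \cdots \sigma_j$ by \eqref{22}.
Using Lemma \ref{l23}, \eqref{211} and \eqref{21}, we obtain
$$
\alpha_j \le C\, \frac{n^2\, b(j)}{j^2 \mu_l} = C\, \frac{p^2\, b(j)}{j^2\, b(p)}
\le C \left(\frac{p^2}{j^2} + \frac{p^3}{j^3}\right).
$$
The resulting bound is true for $j < m$ as well:
$p\, b(p) \ge m^2$ by \eqref{21}, and so $\alpha_j \le s_* \le p^3/m^3$.
Consequently,
$$
\tr A \le \int_0^\infty \left(\min \left(s, \frac{Cp^2}{x^2}\right) + \min \left(s, \frac{Cp^3}{x^3}\right)\right) dx
\le C p \left(s^{1/2} + s^{2/3}\right). \qedhere
$$
\end{proof}

\section{Proof of Theorem \ref{t1}}

We count eigenvalues by means of a covering, as Gromov and Li--Yau did; see \cite{HKP} for this scheme.
Lemmas \ref{l21} and \ref{l22} allow us to do it with an absolute constant.

Scale $M$ so that $\mu_l = 1$. Let $\la \ge 1$ and $r = n/\sqrt\la$.
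Lemma \ref{l22} with $t = n/2\la$ gives
$$
K_\la (x) \le \frac{e^{2n}}{|B(x,r)|}.
$$
Let $B$ be one of the balls of Lemma \ref{l21}, and let $x \in B$.
By the Bishop--Gromov inequality (in a convex domain, by a homothety centred at $x$),
$$
|B| \le |B(x, 8n)| \le (8 \sqrt\la)^n |B(x,r)|.
$$
Hence $\int_B K_\la \le (8 e^2 \sqrt \la)^n$, and
$$
N(\la) = \int_M K_\la \le l\, (8 e^2 \sqrt\la)^n .
$$
For $\la = \mu_k$ the left hand side exceeds $k$, which proves \eqref{12}.

By the Minkowski--Hlawka theorem \cite{Cas}, there is a lattice $\Gamma \subset \R^n$
whose determinant equals the volume of the unit ball, and whose non-zero vectors have length at least $1$.
The eigenvalues of the torus $\R^n/\Gamma^*$ are $4\pi^2 |\gamma|^2$, $\gamma \in \Gamma$.
Write $\mu_k = 4\pi^2 R_k^2$.
Averaging over translations, we find a ball of radius $R$ with at least $R^n$ points of $\Gamma$.
Subtracting one of these points from all of them, we see that $R_k \le 2 (k+1)^{1/n}$.
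The open balls of radius $1/2$ centred at the lattice points are disjoint, and $R_l \ge 1$.
So $l+1 \le (2R_l+1)^n \le (3R_l)^n$. Therefore
$$
\frac{\mu_k}{\mu_l} \le 36 \left(\frac{k+1}{l+1}\right)^{2/n} \le 36 \left(\frac kl\right)^{2/n}. \eqno\square
$$

\section{Proof of Theorem \ref{t2}}

The lower bound rests on the following estimate of the counting function.

\begin{theorem}
\label{t41}
Let $\Om \subset \R^n$ be a bounded smooth convex domain, let $m \le p \le n$,
and let the normalization \eqref{211} hold.
Then $\log N(p) \le C_* p$, where $C_* \ge 1$ is an absolute constant.
\end{theorem}

We bound $\log N(p)$ by the information which a noisy observation carries about a random point of $\Om$,
and we bound this information by the error of a suitable estimator.
Related uses of the identity \eqref{42} below in the study of Gaussian width are found in \cite{Za}.
The estimator is of the exponentially weighted type, which is analysed by Stein's formula as in \cite{DT};
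the same tilted densities appear in Eldan's stochastic localization \cite{El}.

\begin{proof}
{\it Step 1.} Put $N = N(p)$, and let $X$ be a random point of $\Om$ with density $K_p/N$.
This density is bounded above and below by positive numbers.
Let $X'$ be another random point of $\Om$ which has a conditional density given $X$.
We claim that
\begin{equation}
\label{41}
\log N + h(X' | X) \le h(X) + 2 \sqrt p \left(\E |X-X'|^2\right)^{1/2}.
\end{equation}
We use the Gibbs principle: for a bounded function $U$ on $\Om$, the maximum of $-\int g \log g - \int U g$
over probability densities $g$ on $\Om$ equals $\log \int_\Om e^{-U}$,
and it is attained when $g$ is proportional to $e^{-U}$.
Together with Lemma \ref{l22} it gives
$$
h(X' | X = x) - \frac1{2t}\, \E \left(|x-X'|^2 \,\big|\, X = x\right) \le 2tp - \log K_p(x).
$$
We average in $x$, note that $\E \log K_p (X) = \log N - h(X)$, and optimize in $t$.
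This yields \eqref{41}.

{\it Step 2.} Let $G$ be a standard Gaussian vector in $\R^n$ independent of $X$.
For $\tau > 0$ put
$$
Y_\tau = X + \tau^{-1/2} G, \qquad I(\tau) = h(X) - h(X | Y_\tau), \qquad
\eps(\tau) = \E \left|X - \E (X | Y_\tau)\right|^2 .
$$
The function $\eps$ is non-increasing. By the theorem of Guo, Shamai and Verd\'u \cite{GSV},
\begin{equation}
\label{42}
I(\tau) = \frac12 \int_0^\tau \eps(t)\, dt, \qquad \text{and hence} \quad \tau \eps(\tau) \le 2 I(\tau).
\end{equation}
We have $I(\tau) = h(Y_\tau) - h(\tau^{-1/2} G)$.
So \eqref{22} shows that $I(\tau) = O(\log \tau)$ as $\tau \to \infty$, and the number
$$
\Theta = \sup_{\tau \ge 1} \frac{I(\tau)}{\sqrt \tau}
$$
is finite. Our goal is to prove that $\Theta \le Cp$.

By Lemma \ref{l21} and \eqref{211}, $\Om$ is covered by at most $l$ balls of radius $4\sqrt{m s_*}$.
Let $J$ be the index of the first ball containing $X$.
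The mutual information $I(\tau)$ is at most $\log l$ plus the mutual information of $X$ and $Y_\tau$ conditioned on $J$.
By \eqref{42}, applied to the conditional laws of $X$, the latter is at most $8 m s_* \tau$. Thus
\begin{equation}
\label{43}
I(1/s_*) \le 9m \le 9p .
\end{equation}

For $T > 0$ let $X_T$ be a sample from the conditional law of $X$ given $Y_T$,
drawn independently of $X$ once $Y_T$ is known. Then
\begin{equation}
\label{44}
\E |X - X_T|^2 = 2 \eps(T), \qquad
h(X_T | X) \ge h(X_T | X, Y_T) = h(X) - I(T).
\end{equation}

{\it Step 3.} Fix $\tau, T > 0$ and $0 < s \le s_*$.
Let $G'$ be a standard Gaussian vector independent of the pair $(X, X_T)$, and let $Y = X + \tau^{-1/2} G'$.
For $y \in \R^n$ consider the probability density on $\Om$ proportional to
$$
z \mapsto \exp \left(- \frac{|z-y|^2}{2s}\right).
$$
It is log-concave. Denote its barycentre by $a(y)$ and its covariance matrix by $A(y)$.
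Differentiation gives $Da(y) = A(y)/s$.
By the Brascamp--Lieb inequality \cite{BL}, $A(y) \le s \operatorname{Id}$.
Given $X$ and $G'$, let $\widehat X$ be a sample from this density with $y = Y$.
Put $\delta^2 = \E |\widehat X - X|^2$.
Since $\widehat X$ and $X$ are conditionally independent given $Y$, we have $\delta^2 \ge \eps(\tau)$.

We apply the Gibbs principle with $U(z) = |z-Y|^2/2s$, for fixed $X$ and $G'$,
and take as a competitor the conditional density of $X_T$ given $X$.
Note that
$$
|z-Y|^2 = |z-X|^2 - 2 \tau^{-1/2} (z-X) \cdot G' + \tau^{-1} |G'|^2,
\qquad \E\, (X_T - X) \cdot G' = 0 .
$$
After taking expectations we arrive at
\begin{equation}
\label{45}
h(\widehat X | X, G') - \frac{\delta^2}{2s} + \frac{\E\, (\widehat X - X) \cdot G'}{s \sqrt\tau}
\ge h(X_T | X) - \frac{\E |X - X_T|^2}{2s}.
\end{equation}
Gaussian integration by parts gives
$$
\E\, (\widehat X - X) \cdot G' = \E\, a(Y) \cdot G' = \frac{\E \tr A(Y)}{s \sqrt\tau}.
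$$
By \eqref{41},
$$
h(\widehat X | X, G') \le h(\widehat X | X) \le h(X) + 2\sqrt p\, \delta
\le h(X) + \frac{\delta^2}{4s} + 4ps .
$$
We substitute these two relations and \eqref{44} into \eqref{45}, and estimate $\tr A$ by Lemma \ref{l24}.
The entropy $h(X)$ cancels, and we get
\begin{equation}
\label{46}
\eps(\tau) \le 16 p s^2 + 4 s I(T) + 4 \eps(T) + \frac{Cp}\tau \left(s^{-1/2} + s^{-1/3}\right).
\end{equation}

{\it Step 4.} Let $T \ge 1$, $0 < u \le 1$ and $uT \ge 1/s_*$.
In \eqref{46} we take $\tau = uT$ and $s = u^{-1/3}/T$. This is allowed, because $s \le 1/\tau \le s_*$.
With the help of \eqref{42} we obtain
$$
T \eps(uT) \le 12\, u^{-1/3} I(T) + C p \sqrt T\, u^{-8/9}.
$$
We integrate in $u$ and use \eqref{43}. For every $\eta \in (0,1)$ this gives
$$
I(\eta T) \le 9p + 9 \eta^{2/3} I(T) + C p \sqrt T .
$$
(If $\eta T < 1/s_*$, the first term alone is enough.)
Choose $\eta = 18^{-6}$. For $\tau \ge 1$ and $T = \tau/\eta$ the last inequality implies
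$$
\frac{I(\tau)}{\sqrt\tau} \le 9 \eta^{1/6} \Theta + Cp = \frac\Theta2 + Cp .
$$
Hence $\Theta \le Cp$.
Finally, \eqref{41} with $X' = X_1$, together with \eqref{44} and \eqref{42}, gives
$$
\log N \le I(1) + 4 \sqrt{p\, I(1)} \le C_* p . \qedhere
$$
\end{proof}

{\it Proof of the lower bound in Theorem \ref{t2}.}
The third case of \eqref{13} is contained in Theorem \ref{t1}.

Let $m \le q \le n$, and put $p = q/2C_*$.
If $p < m$, then $b(q) \ge cq$, the right hand side of \eqref{13} is bounded, and there is nothing to prove.
If $p \ge m$, we scale $\Om$ as in \eqref{211}.
Theorem \ref{t41} shows that $N(p) < k+1$, that is, $\mu_k > p$.
By \eqref{21},
$$
\frac{\mu_k}{\mu_l} \ge \frac{p^3}{n^2\, b(p)} \ge \frac{p^4}{n^2 q\, b(q)} \ge \frac{c\, q^3}{n^2\, b(q)}.
$$
As $\mu_k \ge \mu_l$, the first case is proved.

Let $m \le n \le q$, and put $k' = \lfloor e^n \rfloor - 1$.
Then $l \le k' \le k$ and $n/2 \le \log (k'+1) \le n$.
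The first case and \eqref{21} give $\mu_{k'}/\mu_l \ge c\, n/b(n)$.
Theorem \ref{t1} gives $\mu_k/\mu_{k'} \ge c\, k^{2/n}$.
Multiplying these inequalities we get the second case. \hfill $\square$

\medskip

We turn to the examples. Let $Q^p = (-\pi/2, \pi/2)^p$.

\begin{lemma}
\label{l42}
For every integer $p \ge 1$ we have $\mu_k (Q^p) \le p\, (k+1)^{2/p}$.
If $m \le p$, then $\mu_l(Q^p) \ge c\, b(p)$.
If $m \ge n$, then $\mu_l (Q^n) \ge c\, n\, l^{2/n}$.
\end{lemma}

\begin{proof}
The eigenvalues of $Q^p$ are the numbers $\sum \alpha_i^2$ with integers $\alpha_1, \dots, \alpha_p \ge 0$.
At least $k+1$ multi-indices have all entries less than $(k+1)^{1/p}$. This gives the first claim.

Let $m \le p$, and let $d = \mu_l(Q^p)$, which is a positive integer.
If $d \ge p$, then $d \ge b(p)/2$. Otherwise
$$
l+1 \le \# \left\{\alpha : \sum \alpha_i \le d\right\} = \binom{p+d}d \le \left(\frac{2ep}d\right)^d,
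$$
and so
$$
m \le d \log \frac{2ep}m + d \log \frac md \le 2d \log \frac{ep}m + \frac me .
$$
Together with $d \ge 1$ this gives the second claim.

For the index $k' = \lfloor e^n \rfloor - 1$ the second claim gives $\mu_{k'} (Q^n) \ge cn$.
If $m \ge n$, then $l \ge k'$, and the third claim follows from Theorem \ref{t1}.
\end{proof}

{\it Proof of the upper bound in Theorem \ref{t2}.}
By Lemma \ref{l42} and \eqref{21}, the cube $Q^n$ has the required ratio
in the second and the third cases of \eqref{13}, and also in the first case if $q \ge n/10$.
It remains to consider $m \le q < n/10$. Here $n \ge 7$. Put
$$
p = \lceil \log_2 (k+1) \rceil, \qquad \nu = n-1-p, \qquad \sigma^2 = \mu_l (Q^p).
$$
Then $q \le p \le 3q$, $\nu \ge n/2$ and $\nu \ge 4$.
Since $l+1 \le 2^p$, we have $\sigma^2 \le p$.
By Lemma \ref{l42} and \eqref{21}, $\sigma^2 \ge c\, b(q)$.
Consider the convex polytope
$$
\Om = \left\{ (x,y,z) \in \R \times \R^p \times \R^\nu :\ 0 < x < \frac\nu2, \ \
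y \in \sigma \left(1 + \frac xp\right) Q^p, \ \ z \in \left(1 - \frac{2x}\nu\right) Q^\nu \right\}.
$$

First we show that $\mu_l(\Om) \ge 18^{-2}$.
For $f \in C^1 (\overline\Om)$ put
$$
F(x, \eta, \zeta) = f \left(x,\ \sigma (1 + x/p)\, \eta,\ (1-2x/\nu)\, \zeta\right),
\qquad \eta \in Q^p, \ \ \zeta \in Q^\nu .
$$
In the new variables the uniform probability measure on $\Om$ is a product measure.
The variables $\eta$ and $\zeta$ are uniformly distributed, and the density of $x$ is proportional to
$$
w(x) = \left(1 + \frac xp\right)^p \left(1 - \frac{2x}\nu\right)^\nu, \qquad w' \le - w .
$$
All norms below are taken in $L_2$ of this measure or of its factors.
As $w(x+1) \le w(x)/e$ (we put $w = 0$ beyond $\nu/2$), the set $\{x<1\}$ has probability greater than $1/2$.
If $v(0) = 0$, then
$$
\int v^2 w \le - \int v^2 w' = 2 \int v v' w, \qquad \text{so that} \quad \|v\| \le 2 \|v'\|.
$$
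Let $\bar F (\eta, \zeta)$ be the mean value of $F$ over $0<x<1$ with the weight $w$,
and let $F_0 = F|_{x=0}$.
Then $\|F - F_0\| \le 2 \|\partial_x F\|$ and $\|\bar F - F_0\| \le \sqrt2\, \|F - F_0\|$.
Moreover,
$$
|\partial_x F|^2 \le \left(1 + \frac{\sigma^2 |\eta|^2}{p^2} + \frac{4 |\zeta|^2}{\nu^2}\right) |\nabla f|^2
\le \left(1 + \frac{\pi^2}2\right) |\nabla f|^2 \le 9\, |\nabla f|^2 .
$$
Therefore $\|F - \bar F\| \le 15 \|\nabla f\|$.
For $x<1$ we have $|\nabla_\eta F| \le 2\sigma |\nabla_y f|$ and $|\nabla_\zeta F| \le |\nabla_z f|$, whence
$$
\sigma^{-2} \|\nabla_\eta \bar F\|^2 + \|\nabla_\zeta \bar F\|^2 \le 8 \|\nabla f\|^2 .
$$
Suppose that $\bar F$ is orthogonal to the first $l$ Neumann eigenfunctions of $Q^p$,
regarded as functions of $\eta$. These are $l$ linear conditions on $f$.
By the choice of $\sigma$, and since $\mu_1(Q^\nu) = 1$,
the left hand side of the last inequality is then at least $\|\bar F\|^2$.
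So $\|f\| \le 18 \|\nabla f\|$, and the min-max principle gives $\mu_l(\Om) \ge 18^{-2}$.

Now we estimate $\mu_k(\Om)$. Put $a = \sigma\nu/8p$.
For $x \ge \nu/8$ the $y$-section of $\Om$ contains the cube $a Q^p$.
This cube has $2^p$ Dirichlet eigenfunctions with eigenvalues at most $4p/a^2$,
namely the products of the first two one-dimensional modes.
Let $\varphi$ run over their span; we extend it by zero.
Let $\chi(x) = \sin (8\pi x/\nu)$ for $\nu/8 < x < \nu/4$, and $\chi(x) = 0$ elsewhere. Take
$$
f(x,y,z) = \left(1 - \frac{2x}\nu\right)^{-\nu/2} \chi(x)\, \varphi(y).
$$
Integration in $z$ produces the weight $(1-2x/\nu)^\nu$. Hence
$$
\frac{\int_\Om |\nabla f|^2}{\int_\Om f^2}
= \frac{\int \left(\chi' + (1-2x/\nu)^{-1} \chi\right)^2 dx}{\int \chi^2\, dx}
+ \frac{\int |\nabla \varphi|^2 dy}{\int \varphi^2\, dy}
\le \left(\frac{8\pi}\nu + 2\right)^2 + \frac{256\, p^3}{\sigma^2 \nu^2}.
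$$
These functions form a space of dimension $2^p \ge k+1$. Consequently,
$$
\frac{\mu_k(\Om)}{\mu_l(\Om)} \le C \left(1 + \frac{q^3}{n^2\, b(q)}\right). \eqno\square
$$

\begin{rem}
The slicing theorem enters only through Lemmas \ref{l23} and \ref{l24}.
In particular, Theorem \ref{t1} does not depend on it.
We have not tried to optimize the absolute constants,
and we do not discuss the upper bound in \eqref{11}.
\end{rem}

\end{document}
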